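# The Bernoulli theorem by truncating a Gaussian vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bernoulli theorem of Bednorz and Latała and of its distributional form, due to Liu and Zadik. An optimal decomposition yields a coupling of the index $X$ with a Gaussian vector $G$ whose coordinates have bounded fourth moments given $X$. We truncate $G$ once, at a constant level. The bounded part is an average of random signs, and the remainder contributes at most half of the quantity being estimated.

## 1. Introduction

### The theorem

Let $T\subset\mathbb R^n$ be finite and nonempty, and let $\mathcal P(T)$ be the set of probability measures on $T$. The vector $\varepsilon$ is uniform on $\{-1,1\}^n$, and $G$ has the standard Gaussian law $\gamma$ on $\mathbb R^n$. We write $|\cdot|$ for the Euclidean norm and $[y]_t$ for the vector obtained by clipping each coordinate of $y$ to $[-t,t]$. The symbols $\lesssim$ and $\asymp$ hide universal constants. Put

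$$b(T)=\mathbb E\max_{x\in T}\langle x,\varepsilon\rangle,\qquad W(T)=\mathbb E\max_{x\in T}\langle x,G\rangle,$$

$$\gamma_2(T)=\inf_{\pi\in\mathcal P(T)}\max_{x\in T}\int_0^\infty\sqrt{\log\frac1{\pi\{y:|y-x|\le r\}}}\,dr,$$

$$\Lambda(T)=\inf\Big\{\max_{u\in T_1}\|u\|_1+\gamma_2(T_2):\ T\subseteq T_1+T_2,\ \ T_1,T_2\text{ finite}\Big\}.$$

For a finitely supported law $\mu$, let

$$B(\mu)=\sup\mathbb E\langle X,\varepsilon\rangle,\qquad \mathcal G(\mu)=\sup\mathbb E\langle X,G\rangle,$$

where the suprema are over all couplings with $X\sim\mu$. For $\mu\in\mathcal P(T)$, let

$$\delta_T(\mu)=\inf_{a:T\to\mathbb R^n}\Big\{\mathbb E_{X\sim\mu}\|a(X)\|_1+\mathcal G\big((\mathrm{id}-a)_\#\mu\big)\Big\}.$$

Finally, with $I$ denoting mutual information, let

$$\varphi_t(x,y)=\sum_{i=1}^n\Big(1\wedge\frac{(x_i-y_i)^2}{t^2}\Big),\qquad \mathrm{RD}_\mu(t)=\inf_{X\sim\mu,\ U\sim\mu}\big\{I(X;U)+\mathbb E\varphi_t(X,U)\big\},$$

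$$J(\mu)=\int_0^\infty \mathrm{RD}_\mu(t)\,dt,\qquad R(T)=\sup_{\mu\in\mathcal P(T)}J(\mu).$$

**Theorem** (Liu–Zadik [12, Theorem 2.1]). *For every finite $T\subset\mathbb R^n$ and every $\mu\in\mathcal P(T)$,*

$$B(\mu)\asymp J(\mu)\asymp\delta_T(\mu), \tag{1}$$

$$b(T)\asymp R(T)\asymp\Lambda(T). \tag{2}$$

### Previous proofs

The equivalence $b(T)\asymp\Lambda(T)$ was conjectured by Talagrand (see [15]) and proved by Bednorz and Latała [1]. Their proof builds adaptive partitions from chopping maps, Sudakov minoration, concentration and a coordinate-removal principle. Bednorz, Martynek and Meller [2] shortened the construction, keeping the coordinate-removal principle and the partition criterion of [1]. These two papers do not treat (1).

Liu and Zadik [12] proved the full theorem through Bayesian estimation in a Cauchy channel. They use an area formula, a leave-one-coordinate-out estimator and a Cauchy information–estimation inequality. These are followed by a multiscale decomposition, a minimax argument, the Gaussian majorizing measure theorem and a lifting to type classes. Hu, Wang and Wu [7, 8] extended the theory to variables with log-concave tails.

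Closest in spirit to this note is the variational proof of a prescribed-law comparison for log-concave tails by Bednorz, Martynek and Meller [3]. According to its abstract, which is all I have consulted, it treats invariant sets first and then lifts to type classes. Its inputs include log-concavity and the chaining theorem for exponential processes. I claim no priority for the use of a variational argument or of log-concavity as such. The paper [12] also reports an independent proof of the Bernoulli theorem by an OpenAI model, which I have not seen.

### What is new

The contribution is the proof. Call a random vector $\xi$ *subgaussian* if $\mathbb Ee^{\langle\theta,\xi\rangle}\le e^{|\theta|^2/2}$ for all $\theta\in\mathbb R^n$. Call it *sign-like* if, in addition, $\|\xi\|_\infty\le1$. Define

$$S(\mu)=\sup\big\{\mathbb E\langle X,\xi\rangle:\ X\sim\mu,\ \xi\text{ sign-like, arbitrarily coupled}\big\}.$$

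Since $\varepsilon$ is sign-like, $B(\mu)\le S(\mu)$. In Section 2 we prove directly that

$$\delta_T(\mu)\le L\,B(\mu)+\frac{S(\mu)}L\qquad\text{for every }L>0, \tag{3}$$

together with a version for sets. Sign-like vectors obey the same $\ell_1$ and Gaussian upper bounds as $\varepsilon$. For a large constant $L$, the last term can therefore be absorbed into the left side.

This makes the Bednorz–Latała theorem a corollary of the Gaussian majorizing measure theorem (Section 3), by an argument with a single truncation level and no multiscale construction.

To obtain (1) we add two rate–distortion estimates, $S\lesssim J$ and $J\lesssim\delta_T$. They are known in substance, and Section 4 gives short complete proofs. No step uses partitions, Sudakov minoration, the Cauchy channel, an information–estimation identity, exponential processes, a minimax theorem or type classes.

### Results used without proof

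Apart from textbook properties of mutual information, we use two classical facts.

**Brascamp–Lieb inequality** (a special case of [4, Theorem 4.1]). *If a probability measure $P$ has a smooth, positive, bounded, log-concave density with respect to $\gamma$, then $\operatorname{Var}_P h\le\mathbb E_P|\nabla h|^2$ for every polynomial $h$.*

**Majorizing measure theorem** (Fernique [6], Talagrand [14]; see [10, Chapters 11–12]). *There is a universal $K\ge1$ such that, for every finite $T$ and every subgaussian $\xi$,*

$$\mathbb E\max_{x\in T}\langle x,\xi\rangle\le K\gamma_2(T),\qquad \gamma_2(T)\le K\,W(T). \tag{4}$$

The second fact is also an input in [12]. We use it only in Section 3, for the assertion involving $\gamma_2$. The proof of (1) does not use it.

## 2. The two main lemmas

Call a pair $(X,G)$, with $X\in T$ and $G\sim\gamma$, *tame* if

$$\mathbb E[G_i^4\mid X]\le12\quad\text{almost surely, for every }i.$$

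**Lemma 1.** *Let $\eta>0$.*

*(i) For every $\mu\in\mathcal P(T)$ there is a tame pair with $X\sim\mu$ and $\delta_T(\mu)\le\mathbb E\langle X,G\rangle+\eta$.*

*(ii) There are a tame pair and a map $a:T\to\mathbb R^n$ such that both $\max_{x\in T}\|a(x)\|_1$ and $W(\{x-a(x):x\in T\})$ are at most $\mathbb E\langle X,G\rangle+\eta$.*

**Proof.** We treat both parts together. For (i), discard the points of $T$ with $\mu(x)=0$, which does not change $\delta_T(\mu)$, and let
$$\mathcal C=\Big\{c\in\mathbb R^T:\sum_x\mu(x)c(x)=0\Big\}.$$
For (ii), let $\mathcal C=\{0\}$. Fix $\tau>0$ with $\tau\log|T|\le\eta$. For $a:T\to\mathbb R^n$ and $c\in\mathcal C$, put

$$\ell_x(g)=\langle x-a(x),g\rangle+\|a(x)\|_1+c(x),$$

$$f(g)=\tau\log\sum_{x\in T}e^{\ell_x(g)/\tau},\qquad F(a,c)=\mathbb Ef(G).$$

The soft maximum and the weights $c$ are the usual devices of entropic optimal transport. We have

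$$F(a,c)\ \ge\ \mathbb E\max_x\ell_x(G)\ \ge\ \max_x\big(\|a(x)\|_1+c(x)\big). \tag{5}$$

On a sublevel set of $F$, (5) bounds $c$ from above. The definition of $\mathcal C$ then bounds $c$ from below, and so (5) bounds $a$. Since $F$ is continuous, it has a minimizer $(a,c)$, which we fix. Define $X$ by

$$\mathbb P(X=x\mid G=g)=p_x(g):=e^{(\ell_x(g)-f(g))/\tau}.$$

*Optimality conditions.* Move $(a,c)$ along a ray, and let $\dot\ell_x$ be the right derivative of $\ell_x$. The right derivative of $f$ is $\sum_xp_x\dot\ell_x$, and the difference quotients of $f(g)$ are $O(1+|g|)$. Dominated convergence and minimality give

$$\mathbb E\,\dot\ell_X(G)\ge0 .$$

We apply this in three ways.

1. Move $c$ in the directions $\pm c'$, where $c'\in\mathcal C$. This gives $\mathbb Ec'(X)=0$, and in particular $\mathbb Ec(X)=0$. In case (i), the choices $c'=\mathbf 1_{\{x\}}-\mu(x)$ show that $X\sim\mu$.

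2. Move a single vector $a(x)$ in the direction $\pm e_i$. Then $\dot\ell_x(g)\le1\mp g_i$, and the other $\ell_y$ do not change. Hence $\big|\mathbb E[G_i\mid X=x]\big|\le1$.

3. Move $a$ in the direction $-a$. This gives $\mathbb E\langle a(X),G\rangle\ge\mathbb E\|a(X)\|_1$. Together with item 1, it shows that $\mathbb E\ell_X(G)\le\mathbb E\langle X,G\rangle$.

*The pair is tame.* Given $X=x$, the density of $G$ with respect to $\gamma$ is proportional to $p_x$. This function is smooth and takes values in $(0,1]$. It is log-concave because $\ell_x$ is affine and $f$ is convex. Item 2 and the Brascamp–Lieb inequality for $h=g_i$ give $\mathbb E[G_i^2\mid X]\le1+1=2$. The same inequality for $h=g_i^2$ then gives

$$\mathbb E[G_i^4\mid X]\le2^2+4\cdot2=12.$$

*The value of the minimum.* We have $f(G)=\ell_X(G)-\tau\log p_X(G)$, and a law on $T$ has entropy at most $\log|T|$. By item 3,

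$$F(a,c)\le\mathbb E\langle X,G\rangle+\eta.$$

In case (ii) we have $c=0$, so both claims follow from (5). In case (i), every coupling of $X'\sim\mu$ with $G'\sim\gamma$ satisfies

$$F(a,c)\ge\mathbb E\ell_{X'}(G')=\mathbb E\langle X'-a(X'),G'\rangle+\mathbb E\|a(X')\|_1 .$$

Every coupling of $(\mathrm{id}-a)_\#\mu$ with $\gamma$ is the law of some such pair $(X'-a(X'),G')$. Taking the supremum gives $F(a,c)\ge\delta_T(\mu)$. ∎

**Lemma 2.** *If $(X,G)$ is tame and $X\sim\mu$, then for every $L>0$,*

$$\mathbb E\langle X,G\rangle\le L\,B(\mu)+\frac{S(\mu)}L .$$

**Proof.** Define $H$ by $G=[G]_L+H/L$, and put $\xi=\mathbb E[H\mid X]$. Given $(X,G)$, draw independent signs $\varepsilon_i$ with means $[G_i]_L/L$. The $G_i$ are independent and symmetric, so $\varepsilon$ is uniform on $\{-1,1\}^n$. By construction,

$$\mathbb E\langle X,G\rangle=L\,\mathbb E\langle X,\varepsilon\rangle+\frac1L\,\mathbb E\langle X,\xi\rangle .$$

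It remains to show that $\xi$ is sign-like. Since $|H_i|=L(|G_i|-L)_+\le G_i^2/4$, tameness gives

$$\mathbb E[H_i^2\mid X]\le\tfrac{12}{16}\le1. \tag{6}$$

In particular $\|\xi\|_\infty\le1$. Now use (6), conditional Jensen, and the fact that the $H_i$ are independent and symmetric:

$$\mathbb E\,e^{\langle\theta,\xi\rangle-|\theta|^2/2}\ \le\ \mathbb E\exp\sum_i\Big(\theta_iH_i-\frac{\theta_i^2H_i^2}2\Big)\ =\ \prod_i\mathbb E\Big[\cosh(\theta_iH_i)\,e^{-\theta_i^2H_i^2/2}\Big]\ \le\ 1 .$$

Thus $\xi$ is subgaussian. ∎

The last step is the standard self-normalized bound for symmetric variables, which rests on $\cosh u\le e^{u^2/2}$; see de la Peña [5].

Lemmas 1(i) and 2, with $\eta\to0$, prove (3).

## 3. The Bednorz–Latała theorem: $b(T)\asymp\Lambda(T)$

If $T\subseteq T_1+T_2$ and $\xi$ is sign-like, then (4) gives

$$\mathbb E\max_{x\in T}\langle x,\xi\rangle\le\max_{u\in T_1}\|u\|_1+K\gamma_2(T_2).$$

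Hence $b(T)\le K\Lambda(T)$, and $S(\mu)\le K\Lambda(T)$ for every $\mu\in\mathcal P(T)$. Clearly also $B(\mu)\le b(T)$.

For the converse, take $a$ and $(X,G)$ from Lemma 1(ii), and let $T_1=a(T)$ and $T_2=\{x-a(x):x\in T\}$. By (4) and Lemma 2,

$$\Lambda(T)\le2K\big(\mathbb E\langle X,G\rangle+\eta\big)\le2K\Big(L\,b(T)+\frac KL\Lambda(T)+\eta\Big).$$

Take $L=4K^2$ and let $\eta\to0$. Since $\Lambda(T)$ is finite, we obtain $\Lambda(T)\le16K^3\,b(T)$. ∎

## 4. The rate–distortion integral

Let $t_k=2^k$ for $k\in\mathbb Z$. Every nonincreasing function $h\ge0$ on $(0,\infty)$ satisfies

$$\int_0^\infty h(t)\,dt\ \le\ \sum_kt_kh(t_k)\ \le\ 2\int_0^\infty h(t)\,dt. \tag{7}$$

This applies to $\mathrm{RD}_\mu$ and to $t\mapsto\varphi_t(x,y)$.

We need two standard bounds for a finitely valued random vector $V$ and $t>0$. First, if $\xi$ is sign-like, then

$$\mathbb E\langle V,\xi\rangle\le t\,I(V;\xi)+\frac{\mathbb E|V|^2}{2t}. \tag{8}$$

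This is the entropy inequality $\mathbb E_Ph\le D_{\rm KL}(P\|Q)+\log\mathbb E_Qe^h$. Take $P$ to be the law of $(V,\xi)$, $Q$ the product of its marginals, and $h=\langle V,\xi\rangle/t-|V|^2/(2t^2)$, so that $\mathbb E_Qe^h\le1$.

Second, if $Z\sim\gamma$ is independent of $V$, then

$$I(V;V+tZ)\le\mathbb E\,D_{\rm KL}\big(N(V,t^2I_n)\,\big\|\,N(\mathbb EV,t^2I_n)\big)=\frac{\mathbb E|V-\mathbb EV|^2}{2t^2}. \tag{9}$$

### Upper bound

The next lemma is chaining with clipped increments, as in [12, Lemma 5.3], which builds on [15] and [1]. Here we do not have to construct a decomposition, and a telescoping sum replaces the analysis of runs of bad scales in [12].

**Lemma 3.** $S(\mu)\le36\,J(\mu)$.

**Proof.** Let $X\sim\mu$ be coupled with a sign-like $\xi$, and write $r_k=\mathrm{RD}_\mu(t_k)$. By compactness, for each $k$ there is a coupling $(X,U_k)$ attaining $r_k$. Realize these so that $\xi$ and all the $U_k$ are conditionally independent given $X$. Put

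$$w_k=[X-U_k]_{t_k},\qquad \Delta_k=[U_{k-1}-U_k]_{2t_k},\qquad \rho_k=\varphi_{t_k}(X,U_k)+\varphi_{t_{k-1}}(X,U_{k-1}).$$

We claim that

$$\|w_k-w_{k-1}-\Delta_k\|_1\le4t_k\rho_k,\qquad |\Delta_k|^2\le4t_k^2\rho_k. \tag{10}$$

Both bounds hold coordinate by coordinate. Let $\alpha$ and $\beta$ be the $i$th coordinates of $X-U_k$ and $X-U_{k-1}$.

- If $|\alpha|\le t_k$ and $|\beta|\le t_{k-1}$, then the $i$th coordinates of $w_k-w_{k-1}$ and $\Delta_k$ both equal $\alpha-\beta$. Moreover $(\alpha-\beta)^2\le2t_k^2(\alpha^2/t_k^2+\beta^2/t_{k-1}^2)$.
- Otherwise coordinate $i$ contributes at least $1$ to $\rho_k$, while the $i$th coordinates of $w_k-w_{k-1}$ and $\Delta_k$ are at most $2t_k$ in absolute value.

This proves (10). By data processing and conditional independence,

$$I(\Delta_k;\xi)\le I(U_k,U_{k-1};X)\le I(U_k;X)+I(U_{k-1};X).$$

Using $\|\xi\|_\infty\le1$, (10), and (8) with $V=\Delta_k$ and $t=t_k$, we get

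$$\mathbb E\langle w_k-w_{k-1},\xi\rangle\le4t_k\mathbb E\rho_k+t_kI(\Delta_k;\xi)+2t_k\mathbb E\rho_k\le6t_k(r_k+r_{k-1}).$$

For large $l$ we have $w_l=X-U_l$. Summing over $j<k\le l$ therefore gives

$$\mathbb E\langle X,\xi\rangle\le\mathbb E\langle w_j,\xi\rangle+\mathbb E\langle U_l,\xi\rangle+18\sum_{k\in\mathbb Z}t_kr_k .$$

The first term is at most $nt_j$, which tends to $0$ as $j\to-\infty$. By (8), the second is at most $t_lr_l+\mathbb E|X|^2/(2t_l)$. This tends to $0$ as $l\to\infty$, because the independent coupling gives $r_l\le\operatorname{diam}(T)^2/t_l^2$. Now apply (7). ∎

### Lower bound

The next lemma involves only Gaussian noise. Its content is Liu's Gaussian rate–distortion bound [11], and we follow Zadik [17] in passing through the mean-square error and a posterior sample. We bound that error by an explicit resampling coupling, which can be viewed as a randomized discrete version of the heat-flow transport of [9].

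**Lemma 4.** $J(\mu)\le32\,\delta_T(\mu)$.

**Proof.** Fix $a:T\to\mathbb R^n$. Let $X\sim\mu$, and let $\nu$ be the law of $V=X-a(X)$. With $Z\sim\gamma$ independent of $X$, put

$$Y_t=V+tZ,\qquad q(t)=I(V;Y_t),\qquad m(t)=\mathbb E\big|V-\mathbb E[V\mid Y_t]\big|^2,\qquad M=\sum_k\frac{m(t_k)}{t_k}.$$

*Step 1: $M\le4\,\mathcal G(\nu)$.* Fix integers $j<l$. We build pairs $(V_k,Z_k)$ for $j\le k\le l$, each with law $\nu\otimes\gamma$, starting from any such pair $(V_j,Z_j)$.

Given the pairs up to index $k$, let $y_k=V_k+t_kZ_k$. Using fresh randomness, draw $V_{k+1}$ from the conditional law of $V$ given $Y_{t_k}=y_k$. Define $Z_{k+1}$ by

$$V_{k+1}+t_kZ_{k+1}=V_k+t_kZ_k. \tag{11}$$

Then $(V_{k+1},y_k)$ has the law of $(V,Y_{t_k})$, so $(V_{k+1},Z_{k+1})\sim\nu\otimes\gamma$.

Put $D_k=\mathbb E|V_j-V_k|^2=2\mathbb E|V|^2-2\mathbb E\langle V_j,V_k\rangle$. Since $V_{k+1}$ is independent of $V_j$ given $y_k$, we have $D_{k+1}\ge m(t_k)$. By (11),

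$$\mathbb E\langle V_j,Z_{k+1}-Z_k\rangle=\frac{\mathbb E\langle V_j,V_k-V_{k+1}\rangle}{t_k}=\frac{D_{k+1}-D_k}{2t_k}.$$

Sum over $k$, using $\mathbb E\langle V_j,Z_j\rangle=0$, $D_j=0$ and $t_{k+1}=2t_k$:

$$\mathcal G(\nu)\ \ge\ \mathbb E\langle V_j,Z_l\rangle=\sum_{k=j}^{l-1}\frac{D_{k+1}-D_k}{2t_k}\ \ge\ \sum_{k=j}^{l-1}\frac{D_{k+1}}{4t_k}\ \ge\ \sum_{k=j}^{l-1}\frac{m(t_k)}{4t_k}.$$

Let $j\to-\infty$ and $l\to\infty$.

*Step 2: $A:=\sum_kt_kq(t_k)\le2M$.* The sum $A$ is finite, by (9) and the bound $q\le\log|T|$. Let $Y'=V+(t/2)Z'$, where $Z'\sim\gamma$ is independent of $(V,Z)$. The chain rule and (9), applied conditionally on $Y_t$, give

$$q(t/2)\le I(V;Y_t,Y')=q(t)+I(V;Y'\mid Y_t)\le q(t)+\frac{2m(t)}{t^2}.$$

Set $t=t_k$, multiply by $t_k$ and sum over $k$. The result is $2A\le A+2M$.

*Step 3: a coupling for $\mathrm{RD}_\mu(t)$.* Let $X'$ be a conditionally independent copy of $X$ given $Y_t$, and put $V'=X'-a(X')$. Then

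$$X'\sim\mu,\qquad I(X;X')\le I(X;Y_t)=q(t),\qquad \mathbb E|V-V'|^2=2m(t).$$

Since $X-X'=(V-V')+a(X)-a(X')$, we have

$$\varphi_t(X,X')\le3\Big(\frac{|V-V'|^2}{t^2}+\varphi_t(a(X),0)+\varphi_t(a(X'),0)\Big).$$

Therefore

$$\mathrm{RD}_\mu(t)\le q(t)+\frac{6m(t)}{t^2}+6\,\mathbb E\varphi_t(a(X),0).$$

Direct integration gives $\int_0^\infty\varphi_t(u,0)\,dt=2\|u\|_1$. By (7) and Steps 1 and 2,

$$J(\mu)\le A+6M+24\,\mathbb E\|a(X)\|_1\le32\,\mathcal G(\nu)+24\,\mathbb E\|a(X)\|_1 .$$

Take the infimum over $a$. ∎

## 5. Proof of the theorem

Lemmas 3 and 4 give

$$B(\mu)\le S(\mu)\le36\,J(\mu)\le1152\,\delta_T(\mu). \tag{12}$$

Inserting this into (3) with $L=2304$ yields

$$\delta_T(\mu)\le2304\,B(\mu)+\tfrac12\delta_T(\mu).$$

Since $\delta_T(\mu)$ is finite, $\delta_T(\mu)\le4608\,B(\mu)$. Together with (12), this proves (1).

Taking $X$ to be a maximizer of $\langle x,\varepsilon\rangle$ over $T$ shows that $\sup_{\mu\in\mathcal P(T)}B(\mu)=b(T)$. So (1) gives $b(T)\asymp R(T)$. Section 3 gives $b(T)\asymp\Lambda(T)$, and (2) follows. ∎

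**Remarks.**

1. The majorizing measure theorem is needed only because $\Lambda$ is defined through $\gamma_2$. The proof of (1) gives $S\lesssim B$. Lemmas 1(ii) and 2 then give $T\subseteq T_1+T_2$ with $\max_{u\in T_1}\|u\|_1+W(T_2)\lesssim b(T)$, without using (4).

2. For the equivalence $B\asymp\delta_T$ alone, Section 4 serves only to show that $S\lesssim\delta_T$. That bound also follows from the subgaussian convex-order comparison theorem [16, 13]. Given that theorem, Lemmas 1 and 2 suffice for this equivalence too.
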